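\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Mtwo}{\M^{2\times2}_{\rm sym}}
\newcommand{\Mthree}{\M^{3\times3}_{\rm sym}}
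\newcommand{\Mdev}{\M^{3\times3}_{\rm dev}}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ahom}{\mathcal{A}^{hom}_\gamma}
\newcommand{\Khom}{\mathcal{K}^{hom}_\gamma}
\newcommand{\Hhom}{\mathcal{H}^{hom}_\gamma}
\newcommand{\Qhom}{\mathcal{Q}^{hom}_\gamma}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\nabla^{\rm s}}
\newcommand{\av}{{\rm av}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\wstar}{\xrightharpoonup{*}}
\newcommand{\wtwo}{\xrightharpoonup{2}}
\newcommand{\wstwo}{\xrightharpoonup{2-*}}
\newcommand{\stwo}{\xrightarrow{\,2\,}}

\title[Periodic perfectly plastic plates: a short proof]
{Quasistatic evolution of perfectly plastic plates with periodic microstructure: a short proof in the limiting regimes}
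\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bu\v{z}an\v{c}i\'c, Davoli, and Vel\v{c}i\'c on the convergence of quasistatic evolutions of thin periodic elastoplastic plates, in the two regimes where the ratio between thickness and period tends to zero or to infinity. The limiting strains are read off from the Saint-Venant compatibility equations, and global stability is obtained by localizing and mollifying the competitors. The argument uses no disintegration of measures, no stress-strain duality pairing, and no traces of stresses. It only requires the phases and the mid-surface to be Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short and self-contained proof of the main result of Bu\v{z}an\v{c}i\'c, Davoli, and Vel\v{c}i\'c \cite[Theorem 6.2]{BDV2}. That result concerns a linearly elastic, perfectly plastic plate of thickness $h$, made of finitely many phases which repeat in its plane with period $\eps_h$. It states that, when $h$ and $\eps_h$ vanish and
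\[
\gamma:=\lim_{h\to0}\frac{h}{\eps_h}\in\{0,+\infty\},
\]
the three-dimensional quasistatic evolutions converge to a quasistatic evolution of a two-scale plate model. The yield sets of adjacent phases are assumed to be ordered by inclusion.

We briefly recall the related literature. The energetic formulation of perfect plasticity is due to \cite{DDM}, and was extended to heterogeneous materials in \cite{Sol,FG12}. Homogeneous plates were derived in \cite{DM}, and periodic homogenization was carried out in \cite{FG14}. The two limits were combined in \cite{BDV1} for $\gamma\in(0,+\infty)$, and in \cite{BDV2} for the regimes considered here. Phases that are not ordered are treated in \cite{BVZ} through a different limit, in which dimension reduction is first performed in the presence of hardening.

To our knowledge, the proof in \cite{BDV2} is the only one available. It follows the stress-strain approach of \cite{FG14}. The correctors are identified by duality and then disintegrated. For each regime, a pairing of Kohn--Temam type \cite{KT} between stresses and plastic strains is built on the cell and computed on the interfaces by means of stress traces. The pairings are then reassembled through an approximation of the stresses on star-shaped domains.

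Our proof of the same result, Theorem \ref{thm:main} below, needs none of these constructions and treats the two regimes together. We keep the scheme of evolutionary $\Gamma$-convergence \cite{MRS} and, as in \cite{FG14,BDV2}, we derive stability from an inequality between dissipation and plastic work. There are three ingredients.

First, the scaled strains satisfy three linear compatibility equations. Their two-scale limits are solved explicitly by the Green function of the torus, and this yields the correctors (Theorem \ref{thm:strains}). Related Fourier characterizations in $L^2$ are standard in elasticity, see e.g.\ \cite[Lemma 4.1]{HV}.

Second, we prove the principle of maximum plastic work (Theorem \ref{thm:work}) by regularizing the competitor and leaving the stress untouched. We cut the competitor off and mollify it with a one-sided kernel, which moves plastic strain into the plate at the lateral boundary, and into the weaker phase at an interface. This does not increase the dissipation. Such approximations were developed by Mora \cite{Mora} for homogeneous Hencky plasticity. The closest earlier work is that of Francfort and Giacomini \cite{FG26}, who localize, translate, and regularize two-scale configurations in the static scalar problem with two ordered Lipschitz phases. They leave the vectorial problem aside because cut-offs create strains that are not deviatoric or not summable enough. Our observation is that this obstruction disappears for plates. Each cut-off acts on fields that are differentiated in only two variables, where $BD\subset L^2$ and $BH\subset H^1$, so that all the errors are elastic strains. Junctions of three or more phases are harmless, since they carry no plastic strain.

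Third, the absolute continuity estimate of \cite[Section 5]{DDM} is uniform in $h$. It reduces compactness in time to a diagonal argument and the lower energy inequality to the convergence of Riemann sums of a continuous function.

We use no result of \cite{BDV1,BDV2,FG14,FG26}; all the facts taken from the literature are classical and are stated in Section \ref{sec:prel} and Subsections \ref{sub:rescaled} and \ref{sub:twoscale}. The $C^2$ regularity of the mid-surface and the piecewise $C^2$ regularity of the interfaces required in \cite{BDV2} turn out to be unnecessary. We do not remove the ordering assumption.

The paper is organized as follows. Section \ref{sec:prel} contains notation and preliminaries, and Section \ref{sec:setting} the formulation of the problem. In Section \ref{sec:compactness} we identify the limits of the scaled strains. Section \ref{sec:statics} deals with the limiting stresses and the principle of maximum plastic work. The main theorem is stated and proved in Section \ref{sec:evolutions}.

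\section{Notation and preliminary results}\label{sec:prel}

We write $x=(x',x_3)\in\R^2\times\R$, $I:=(-\frac12,\frac12)$, and $\Y:=\R^2/\Z^2$. We identify $\Mtwo$ with the matrices in $\Mthree$ whose third row and column vanish, and denote by $\xi\mapsto\xi''$ the orthogonal projection onto this subspace. The deviatoric part $\xi_{\rm dev}:=\xi-\frac13(\tr\xi)\,{\rm Id}\in\Mdev$ is always taken in dimension three. The symbol $\odot$ denotes the symmetrized tensor product, and $\sg$ the symmetrized gradient. For planar vector fields $\curl a:=\partial_1a_2-\partial_2a_1$; on $2\times2$ matrices $\curl$ acts row by row.

We denote by $\Mb$ the spaces of bounded Radon measures, and by $\Haus^k$ the Hausdorff measures. Integrable functions are regarded as measures, and a measure that does not depend on some variable is understood to be tensorized with the Lebesgue measure in that variable. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ product on $\Omega$ or on $\Omega\times\Y$, where $\Omega$ is the rescaled plate. The parameter $h$ ranges over a sequence tending to $0$, and we abbreviate $\eps:=\eps_h$. Constants $c,C>0$ may change from line to line.

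\subsection{Functions whose derivatives are measures}\label{sub:BD}
Let $U\subset\R^n$ be a bounded connected Lipschitz open set. We use the following facts, see \cite[Chapter II]{Temam} and \cite{ACD,AFP}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $BD(U)$ embeds compactly into $L^1$. If $v\in BD(U)$ vanishes on a fixed nonempty open subset of $U$, then $\|v\|_{L^1}\le C|\sg v|(U)$.
\item\label{F2} For $n=2$, the spaces $BD(U)$ and $BV(U)$ embed continuously into $L^2$. Hence the space $BH(U)$ of functions with bounded Hessian embeds into $H^1$.
\item\label{F3} If $v\in BD(U)$, then $|\sg v|$ vanishes on $\Haus^{n-1}$-null sets. The same holds for gradients of $BV$ functions and Hessians of $BH$ functions.
\end{enumerate}
Properties \ref{F2} and \ref{F3} also hold on $\Y$. By mollification, a measure on $\Y$ whose symmetrized gradient, gradient, or Hessian is a measure belongs to $BD(\Y)$, $BV(\Y)$, or $BH(\Y)$, respectively, with norm controlled by the two total variations.

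\subsection{Convex functions of measures}\label{sub:convex}
Let $Z\subset\R^3\times\Y$ be open, and let $f(z,\xi)$ be lower semicontinuous, convex and positively one-homogeneous in $\xi$, with $0\le f(z,\xi)\le C|\xi|$. For a vector-valued measure $m$ on $Z$ we write
\[
\int_Z f(z,dm):=\int_Z f\Big(z,\frac{dm}{d|m|}\Big)\,d|m|.
\]
This functional is convex in $m$, and by Reshetnyak's theorem \cite[Theorem 2.38]{AFP} it is sequentially weakly* lower semicontinuous. If $Z=\R^3\times\Y$ and $\rho$ is a compactly supported probability measure on this group, then $\rho*m$ is a weak* limit of convex combinations of translates of $m$ by elements of $\supp\rho$. Therefore
\begin{equation}\label{eq:jensen}
\int f\big(z,d(\rho*m)\big)\le\sup_{a\in\supp\rho}\int f(z+a,dm).
\end{equation}
In particular, \eqref{eq:jensen} applies to convolutions in only some of the variables.

\subsection{One-sided mollifiers}
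By \emph{mollifiers} we mean a sequence of smooth nonnegative functions $\rho_n$ with unit integral, supported in balls centered at $0$ whose radii tend to zero.

\begin{lemma}\label{lem:shift}
Let $U$ be a Lipschitz open subset of $\R^2$ or of $\Y$. Every $z_0\in\overline U$ has an open neighborhood $V$ and mollifiers $(\rho_n)$ such that $(\overline U\cap V)+\supp\rho_n\subset U$ for every $n$.
\end{lemma}

\begin{proof}
This is clear if $z_0\in U$. Otherwise, near $z_0$ and after a rotation, $U=\{z_2<g(z_1)\}$ with $g$ an $L$-Lipschitz function. Take $V$ small, and mollifiers with small supports contained in the cone $\{a_2<-L|a_1|\}$.
\end{proof}

\section{Setting of the problem}\label{sec:setting}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz open set, and let $\tom\supset\overline\omega$ be bounded and open. We set $\Omega:=\omega\times I$, $\tO:=\tom\times I$, and $\Gamma_D:=\partial\omega\times I$. We assume that $\eps_h\to0$ and $h/\eps_h\to\gamma\in\{0,+\infty\}$.

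\subsection{Phase decomposition}
The phases are finitely many disjoint Lipschitz open sets $\Y_i\subset\Y$ whose closures cover $\Y$. On $\Y_i$ the elasticity tensor $\C(y)$ is a constant symmetric positive definite operator on $\Mthree$. The yield set $K_i\subset\Mdev$ of the $i$-th phase is convex and compact, and contains $0$ in its interior. We put
\[
J(y):=\{i:y\in\overline{\Y_i}\},\qquad K(y):=\bigcap_{i\in J(y)}K_i,\qquad H(y,\xi):=\sup_{\tau\in K(y)}\tau:\xi\quad(\xi\in\Mdev),
\]
so that $c|\xi|\le H(y,\xi)\le C|\xi|$. The set of \emph{junctions} is $\cS:=\{y:\#J(y)\ge3\}$. Throughout the paper we assume the \emph{ordering of the phases}:
\begin{equation}\label{eq:order}
\text{if $J(y)=\{i,j\}$ for some $y\in\Y$, then $K_i\subset K_j$ or $K_j\subset K_i$.}
\end{equation}
The next lemma contains all that we need from the geometry of the phases.

\begin{lemma}\label{lem:geometry}
The following properties hold.
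\begin{enumerate}[label=\rm(\roman*)]
\item For every $y$, we have $K(\tilde y)\supset K(y)$ for all $\tilde y$ close to $y$. In particular, $H$ is lower semicontinuous.
\item $\Haus^1(\cS)=0$.
\item Every $y_0\notin\cS$ has an open neighborhood $V$ and mollifiers $(\rho_n)$ such that $K(y+a)\subset K(y)$ for all $y\in V$, $a\in\supp\rho_n$, and all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) holds because $J(\tilde y)\subset J(y)$ for $\tilde y$ close to $y$. A Lipschitz open set has density $\frac12$ at $\Haus^1$-a.e.\ point of its boundary, and three disjoint sets cannot have density $\frac12$ at the same point. This gives (ii).

For (iii), write $J(y_0)=\{i,j\}$ with $K_i\subset K_j$, where possibly $i=j$, and apply Lemma \ref{lem:shift} to $U=\Y_i$. Shrinking $V$ and discarding finitely many $n$, we may assume that $J(y)$ and $J(y+a)$ are contained in $\{i,j\}$. If $y\in\overline{\Y_i}$, then $y+a\in\Y_i$ and $K(y+a)=K_i=K(y)$. Otherwise $K(y)=K_j\supset K(y+a)$.
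\end{proof}

\subsection{The rescaled problem}\label{sub:rescaled}
The Kirchhoff--Love displacements form the space
\[
KL(\tO):=\{v\in BD(\tO):(\sg v)_{i3}=0\text{ for }i=1,2,3\}.
\]
If $v\in KL(\tO)$ vanishes outside $\overline\Omega$, then (see \cite{DM})
\begin{equation}\label{eq:KL}
v=(\bar v-x_3\nabla v_3,\ v_3),\qquad \sg v=\sg\bar v-x_3\nabla^2v_3,
\end{equation}
where the \emph{components} $\bar v\in BD(\R^2)$ and $v_3\in BH(\R^2)$ vanish outside $\overline\omega$. Conversely, any such pair defines an element of $KL(\tO)$.

For $\xi\in\Mthree$, let $\Lambda_h\xi$ be the symmetric matrix with
\[
(\Lambda_h\xi)''=\xi'',\qquad(\Lambda_h\xi)_{\alpha3}=h^{-1}\xi_{\alpha3}\quad(\alpha=1,2),\qquad(\Lambda_h\xi)_{33}=h^{-2}\xi_{33}.
\]
Given $w\in H^1(\tO;\R^3)\cap KL(\tO)$, the class $\cA_h(w)$ consists of the triples $(u,e,p)\in BD(\Omega)\times L^2(\Omega;\Mthree)\times\Mb(\Omega\cup\Gamma_D;\Mthree)$ such that
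\[
\sg u=e+p\ \text{ in }\Omega,\qquad p=(w-u)\odot\nu\,\Haus^2\ \text{ on }\Gamma_D,\qquad\tr\Lambda_hp=0,
\]
where $\nu$ is the outer normal. We extend each triple by $(w,\sg w,0)$ to $\tO\setminus\overline\Omega$. Then $u\in BD(\tO)$ and $\sg u=e+p$ in $\tO$. Note that $\Lambda_h\sg w=\sg w$. The elastic energy and the dissipation are
\[
\cQ_h(f):=\frac12\int_\Omega\C\Big(\frac{x'}{\eps}\Big)f:f\,dx,\qquad\cH_h(q):=\int_{\tO}H\Big(\frac{x'}{\eps},dq\Big).
\]

\subsection{The reduced problem}
For $\xi\in\Mtwo$, let $\A_y\xi$ be the minimizer of $\C(y)\eta:\eta$ among all $\eta\in\Mthree$ with $\eta''=\xi$. It is characterized by
\begin{equation}\label{eq:Ay}
\eta=\A_y\eta''\quad\Longleftrightarrow\quad\C(y)\eta\in\Mtwo.
\end{equation}
To handle both regimes at once, we set
\[
\begin{array}{llll}
\M_0:=\Mtwo,&\D_0:=\Mtwo,&\pr_0\xi:=\xi'',&\C_0(y):=\C(y)\A_y,\\[2pt]
\M_\infty:=\Mthree,&\D_\infty:=\Mdev,&\pr_\infty\xi:=\xi,&\C_\infty(y):=\C(y).
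\end{array}
\]
Thus $\C_\gamma(y)$ is symmetric and positive definite on $\M_\gamma$. We also define
\[
K_\gamma(y):=\{\sigma\in\M_\gamma:\sigma_{\rm dev}\in K(y)\},\qquad H_\gamma(y,\xi):=\sup_{\sigma\in K_\gamma(y)}\sigma:\xi\quad(\xi\in\D_\gamma).
\]
Then $H_\infty=H$, while $\C_0$ and $H_0$ are the reduced tensor $\C_r$ and the reduced potential $H_r$ of \cite{BDV2}. Since $|\sigma|^2\le3|\sigma_{\rm dev}|^2$ on $\Mtwo$, we have $0\le H_\gamma(y,\xi)\le C|\xi|$ in both regimes. By Lemma \ref{lem:geometry}(i), $H_\gamma$ is lower semicontinuous. Finally, $\sigma:\pr_\gamma\xi=\sigma_{\rm dev}:\xi$ for $\sigma\in\M_\gamma$ and $\xi\in\Mdev$, whence
\begin{equation}\label{eq:Hproj}
H_\gamma(y,\pr_\gamma\xi)\le H(y,\xi)\qquad\text{for every }\xi\in\Mdev.
\end{equation}

\subsection{Definition of quasistatic evolutions}
From now on, the boundary datum $t\mapsto w(t)\in H^1(\tO;\R^3)\cap KL(\tO)$ is absolutely continuous from $[0,T]$ into $H^1(\tO;\R^3)$. For a dissipation functional $\cH$, we denote by $\cD_{\cH}(p;0,t)$ the supremum of $\sum_k\cH(p(t_k)-p(t_{k-1}))$ over all partitions $0=t_0<\dots<t_N=t$.

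\begin{definition}\label{def:hqs}
An \emph{$h$-quasistatic evolution} is a map $t\mapsto(u^h(t),e^h(t),p^h(t))\in\cA_h(w(t))$ such that $p^h$ has bounded variation in $\Mb$ and, for every $t\in[0,T]$:
\begin{enumerate}[label=(qs\arabic*)$_h$,leftmargin=4em]
\item\label{qs1h} $\cQ_h(\Lambda_he^h(t))\le\cQ_h(\Lambda_hf)+\cH_h(\Lambda_hq-\Lambda_hp^h(t))$ for all $(v,f,q)\in\cA_h(w(t))$;
\item\label{qs2h} with $\sigma^h:=\C(x'/\eps)\Lambda_he^h$,
\[
\cQ_h(\Lambda_he^h(t))+\cD_{\cH_h}(\Lambda_hp^h;0,t)=\cQ_h(\Lambda_he^h(0))+\int_0^t\langle\sigma^h(r),\sg\dot w(r)\rangle\,dr.
\]
\end{enumerate}
\end{definition}

Adding $\delta(v,f,q)$, with $(v,f,q)\in\cA_h(0)$, to the state at time $t$ and letting $\delta\downarrow0$ in \ref{qs1h}, we see that $\sigma^h=\sigma^h(t)$ satisfies
\begin{equation}\label{eq:euler}
\langle\sigma^h,\Lambda_hf\rangle+\cH_h(\Lambda_hq)\ge0\qquad\text{for all }(v,f,q)\in\cA_h(0).
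\end{equation}

\subsection{Two-scale convergence}\label{sub:twoscale}
For a function $\chi(x,y)$, we set $\chi_\eps(x):=\chi(x,x'/\eps)$. For measures on $\tO$, we write $m^h\wstwo m$ if $\int\chi_\eps\,dm^h\to\int\chi\,dm$ for all $\chi\in C_0(\tO\times\Y)$. This is the weak* convergence of the images of $m^h$ under $x\mapsto(x,x'/\eps)$. Hence convergent sequences are bounded, bounded sequences have convergent subsequences, and by Subsection \ref{sub:convex} and \eqref{eq:Hproj}
\begin{equation}\label{eq:lscH}
\int_{\tO\times\Y}H_\gamma(y,d\pr_\gamma m)\le\liminf_{h\to0}\cH_h(m^h)\qquad\text{if $m^h\wstwo m$ and $\tr m^h=0$.}
\end{equation}

For a bounded sequence in $L^2(\Omega)$, we write $f^h\wtwo f\in L^2(\Omega\times\Y)$ if $\langle f^h,\chi_\eps\rangle\to\langle f,\chi\rangle$ for all $\chi\in C(\overline\Omega\times\Y)$, and $f^h\stwo f$ if the norms converge as well. We recall from \cite{Allaire,CDG} that bounded sequences have weakly two-scale convergent subsequences, and that $f^h\wtwo f$ implies
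\begin{equation}\label{eq:lscQ}
f^h\rightharpoonup\int_\Y f\,dy\ \text{ in }L^2(\Omega),\qquad\C(x'/\eps)f^h\wtwo\C f,\qquad\tfrac12\langle\C f,f\rangle\le\liminf_{h\to0}\cQ_h(f^h).
\end{equation}
If $f^h\stwo f$, then $\cQ_h(f^h)\to\frac12\langle\C f,f\rangle$.

\section{Compactness results}\label{sec:compactness}

In this section we characterize the two-scale limits of scaled strains. We call \emph{slow variable} the variable $X:=x'\in\tom$ if $\gamma=0$, and $X:=x\in\tO$ if $\gamma=+\infty$.

\subsection{Correctors}

\begin{definition}\label{def:corr}
For $\gamma=0$, a \emph{corrector} is a pair $\Theta=(\mu,\kappa)$, with $\mu\in\Mb(\tom\times\Y;\R^2)$ and $\kappa\in\Mb(\tom\times\Y)$, such that $\sg_y\mu$ and $\nabla_y^2\kappa$ are bounded measures. Its strain is
\[
\cG\Theta:=\sg_y\mu-x_3\nabla^2_y\kappa.
\]
For $\gamma=+\infty$, a \emph{corrector} is a triple $\Theta=(\mu,\kappa,\zeta)$, with $\mu\in\Mb(\tO\times\Y;\R^2)$, $\kappa\in\Mb(\tO\times\Y)$, and $\zeta\in\Mb(\tO;\R^3)$, such that $\sg_y\mu$ and $\nabla_y\kappa$ are bounded measures. Its strain is
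\[
\cG\Theta:=\begin{pmatrix}\sg_y\mu&\zeta'+\nabla_y\kappa\\(\zeta'+\nabla_y\kappa)^T&\zeta_3\end{pmatrix}.
\]
\end{definition}

For a measure $m$ in the variables $(X,y)$ and a bounded Borel function $\varphi(X)$, we denote by $m_\varphi$ the measure on $\Y$ given by $m_\varphi(B):=\int_{\{y\in B\}}\varphi\,dm$.

\begin{lemma}\label{lem:corr}
Let $\Theta$ be a corrector and let $\varphi(X)$ be bounded and Borel. Then $\varphi\Theta$ is a corrector with $\cG(\varphi\Theta)=\varphi\,\cG\Theta$. The linear maps $\varphi\mapsto\mu_\varphi$ and $\varphi\mapsto\kappa_\varphi$ are bounded from the supremum norm into $L^2(\Y)$, and the second one into $H^1(\Y)$ if $\gamma=0$. Moreover, $|\cG\Theta|(\tO\times\cS)=0$.
\end{lemma}

\begin{proof}
For $\chi\in C^\infty(\Y;\Mtwo)$, the identity $\int\varphi\chi:d\sg_y\mu=-\int\varphi\dv_y\chi\cdot d\mu$ holds for smooth compactly supported $\varphi$, and therefore for all bounded Borel $\varphi$. Thus $\sg_y(\varphi\mu)=\varphi\sg_y\mu$ and $\sg_y(\mu_\varphi)=(\sg_y\mu)_\varphi$. In particular $\|\mu_\varphi\|_{BD(\Y)}\le C\sup|\varphi|$, and \ref{F2} applies. Taking $\varphi=\mathbf 1_A$, we deduce from \ref{F3} and Lemma \ref{lem:geometry}(ii) that $\sg_y\mu(A\times B)=0$ for all Borel sets $A$ and $B\subset\cS$. Hence $|\sg_y\mu|$ vanishes on $\{y\in\cS\}$. The same argument applies to $\kappa$, and the claims on $\zeta$ are obvious.
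\end{proof}

In the next lemma, $m^\av(A):=m(A\times\Y)$ denotes the average of $m$ over the cell.

\begin{lemma}\label{lem:potential}
Let $U\subset\R^d$ be open, and let $m$ be a bounded measure on $U\times\Y$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $m$ is $\Mtwo$-valued and $\curl_y\curl_ym=0$, then $m=m^\av+\sg_y\mu$.
\item If $m$ is $\Mtwo$-valued and $\curl_ym=0$, then $m=m^\av+\nabla_y^2\kappa$.
\item If $m$ is $\R^2$-valued and $\nabla_y\curl_ym=0$, then $m=m^\av+\nabla_y\kappa$.
\item If $m$ is scalar and $\nabla_y^2m=0$, then $m=m^\av$.
\end{enumerate}
Here $\mu$ and $\kappa$ are suitable bounded measures on $U\times\Y$.
\end{lemma}

\begin{proof}
The measure $m$ is determined by its Fourier coefficients $m_k(A):=\int_{A\times\Y}e^{-ik\cdot y}\,dm$, $k\in2\pi\Z^2$, and $m_0=m^\av$. For $k\ne0$, the four hypotheses read $m_kk^\perp\cdot k^\perp=0$, $m_kk^\perp=0$, $m_k\cdot k^\perp=0$, and $m_k=0$. This proves (d), and in the first three cases it gives
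\[
m_k=ik\odot a_k,\qquad m_k=-b_k\,k\otimes k,\qquad m_k=ic_k\,k,
\]
respectively, for some measures $a_k,b_k,c_k$ on $U$. Let $N$ solve $\Delta N=\delta_0-1$ on $\Y$. Its singularity is logarithmic, so $N\in W^{1,1}(\Y)$. The convolutions in $y$
\[
N*(2\dv_ym-\nabla_y\tr m),\qquad N*\tr m,\qquad N*\dv_ym
\]
are therefore bounded measures. Convolution with $N$ multiplies the $k$-th coefficient by $-|k|^{-2}$, so their coefficients for $k\ne0$ are $a_k$, $b_k$, and $c_k$. They are the required potentials.
\end{proof}

\subsection{Two-scale limits of scaled strains}

\begin{theorem}\label{thm:strains}
Let $v^h\in BD(\tO)$ vanish outside $\overline\Omega$, and assume that $\lambda^h:=\Lambda_h\sg v^h\wstwo\lambda$. Then $v^h\wstar v$ weakly* in $BD(\tO)$ for some $v\in KL(\tO)$, and there is a corrector $\Theta$ such that
\[
\pr_\gamma\lambda=\sg v+\cG\Theta\qquad\text{in }\tO\times\Y.
\]
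\end{theorem}

\begin{proof}
We have $\sg v^h=\Lambda_h^{-1}\lambda^h\wstar(\lambda^\av)''$. Extend $v^h$ by zero to $B\times I$, with $B\supset\tom$ a disk. By \ref{F1}, the sequence $(v^h)$ is precompact in $L^1$. Each cluster point $v$ vanishes outside $\overline\Omega$ and satisfies $\sg v=(\lambda^\av)''$. Hence it is unique, again by \ref{F1}, and it belongs to $KL(\tO)$.

Put $\tau^h:=(\lambda^h_{13},\lambda^h_{23})$ and $\tau:=(\lambda_{13},\lambda_{23})$. Substituting $\lambda^h=\Lambda_h\sg v^h$, one checks the Saint-Venant equations
\begin{equation}\label{eq:SV}
\begin{gathered}
\curl_{x'}\curl_{x'}(\lambda^h)''=0,\\
\partial_3^2(\lambda^h)''-2h\,\partial_3\sg_{x'}\tau^h+h^2\nabla^2_{x'}\lambda^h_{33}=0,\\
\partial_3\curl_{x'}(\lambda^h)''-h\,\nabla_{x'}\curl_{x'}\tau^h=0.
\end{gathered}
\end{equation}
We test them with $\chi_\eps$, where $\chi\in C_c^\infty(\tO\times\Y)$. Since
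\[
\eps\,\partial_{x_\alpha}\chi_\eps=(\partial_{y_\alpha}\chi+\eps\,\partial_{x_\alpha}\chi)_\eps,\qquad\partial_3\chi_\eps=(\partial_3\chi)_\eps,
\]
in the limit each operator $\eps\partial_{x_\alpha}$ becomes $\partial_{y_\alpha}$, while $\partial_3$ is unchanged.

\smallskip\noindent{\bf Case $\gamma=0$.} Multiplying the three equations by $\eps^2$, $1$, and $\eps$, we obtain
\[
\curl_y\curl_y\lambda''=0,\qquad\partial_3^2\lambda''=0,\qquad\partial_3\curl_y\lambda''=0.
\]
By the second relation, $\lambda''=m-x_3n$ with $m,n\in\Mb(\tom\times\Y;\Mtwo)$. The third one gives $\curl_yn=0$, and then the first one gives $\curl_y\curl_ym=0$. By Lemma \ref{lem:potential}(a),(b), we conclude that $\lambda''=(\lambda^\av)''+\sg_y\mu-x_3\nabla_y^2\kappa$.

\smallskip\noindent{\bf Case $\gamma=+\infty$.} Multiplying instead by $\eps^2$, $\eps^2/h^2$, and $\eps^2/h$, we obtain
\[
\curl_y\curl_y\lambda''=0,\qquad\nabla_y^2\lambda_{33}=0,\qquad\nabla_y\curl_y\tau=0.
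\]
The claim follows from Lemma \ref{lem:potential}(a),(d),(c), with $\zeta:=(\tau^\av,\lambda_{33}^\av)$.
\end{proof}

\section{Two-scale statics}\label{sec:statics}

\subsection{Admissible configurations}

\begin{definition}\label{def:Ahom}
For $w\in H^1(\tO;\R^3)\cap KL(\tO)$, the class $\Ahom(w)$ consists of the triples
\[
(u,E,P)\in KL(\tO)\times L^2(\tO\times\Y;\M_\gamma)\times\Mb(\tO\times\Y;\D_\gamma)
\]
which coincide with $(w,\sg w,0)$ on $(\tO\setminus\overline\Omega)\times\Y$ and satisfy $\sg u+\cG\Theta=E+P$ in $\tO\times\Y$ for some corrector $\Theta$. We set
\[
\Qhom(E):=\frac12\int_{\Omega\times\Y}\C_\gamma(y)E:E\,dx\,dy,\qquad\Hhom(P):=\int_{\tO\times\Y}H_\gamma(y,dP).
\]
\end{definition}

Note that differences of admissible triples are admissible for the difference of the data.

\subsection{Admissible stresses}

\begin{definition}
A \emph{test strain} is a field $G=\sg v+\cG\Theta$, where $v$ is as in \eqref{eq:KL}, and where $\bar v$, $v_3$, and the entries of $\Theta$ are functions that are smooth up to $x_3=\pm\frac12$ and vanish for $x'$ outside a compact subset of $\omega$. The set $\Khom$ consists of all $\Sigma\in L^2(\Omega\times\Y;\M_\gamma)$ such that $\Sigma(x,y)\in K_\gamma(y)$ almost everywhere and $\langle\Sigma,G\rangle=0$ for every test strain $G$.
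\end{definition}

\begin{proposition}\label{prop:stress}
If $\sigma^h\in L^2(\Omega;\Mthree)$ satisfy \eqref{eq:euler} and $\sigma^h\wtwo\Sigma$, then $\Sigma\in\Khom$.
\end{proposition}

\begin{proof}
Let $\xi\in\Mdev$, and let $\chi\in C_c(\Omega\times\Y_i)$ be nonnegative. We use \eqref{eq:euler} with $v=0$ and $q=-f=\chi_\eps\Lambda_h^{-1}\xi$. In the limit we find
\[
\int_{\Omega\times\Y_i}\chi\,\Big(\sup_{\tau\in K_i}\tau:\xi-\Sigma:\xi\Big)\,dx\,dy\ge0.
\]
Letting $\xi$ vary in a countable dense set, we infer that $\Sigma_{\rm dev}\in K(y)$ almost everywhere.

Next, let $v^h$ be smooth and vanish near $\Gamma_D$. Then \eqref{eq:euler}, applied to $\pm(v^h,\sg v^h,0)$, gives $\langle\sigma^h,\Lambda_h\sg v^h\rangle=0$. Consequently $\langle\Sigma,G\rangle=0$ whenever $G\in C(\overline\Omega\times\Y;\Mthree)$ and $\Lambda_h\sg v^h-G_\eps\to0$ uniformly. We make three choices, in which all functions are smooth and vanish for $x'$ outside a compact subset of $\omega$.
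\begin{enumerate}[label=(\alph*)]
\item Let $v^h$ be the Kirchhoff--Love displacement with components $\bar v+\eps\mu_\eps$ and $v_3+\eps^2\kappa_\eps$, where $\mu$ and $\kappa$ depend on $(x',y)$. Then
\[
\Lambda_h\sg v^h=\sg v+(\sg_y\mu-x_3\nabla_y^2\kappa)_\eps+O(\eps).
\]
\item Let $v^h:=(2hZ',h^2Z_3)_\eps$, where $Z(x,y):=\int_0^{x_3}\zeta(x',r,y)\,dr$. Then
\[
\Lambda_h\sg v^h=\begin{pmatrix}0&\zeta'\\(\zeta')^T&\zeta_3\end{pmatrix}_{\!\eps}+O\big(h+\tfrac h\eps\|\nabla_y\zeta\|_\infty\big).
\]
\item Let $v^h:=(\eps\mu,2h\eps\kappa)_\eps$, where $\mu$ and $\kappa$ depend on $(x,y)$. Then
\[
\Lambda_h\sg v^h=\begin{pmatrix}\sg_y\mu&\nabla_y\kappa\\(\nabla_y\kappa)^T&0\end{pmatrix}_{\!\eps}+O\big(\eps+\tfrac\eps h\big).
\]
\end{enumerate}
If $\gamma=0$, then (a) yields all test strains, and (b) with arbitrary $\zeta(x,y)$ shows that $\Sigma$ takes values in $\Mtwo$. If $\gamma=+\infty$, all test strains are obtained by adding (a) with $\mu=0$ and $\kappa=0$, (b) with $\zeta=\zeta(x)$, and (c).
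\end{proof}

\subsection{The principle of maximum plastic work}

\begin{theorem}\label{thm:work}
For every $\Sigma\in\Khom$ and every $(v,F,\Pi)\in\Ahom(0)$,
\[
\Phi(F,\Pi):=\langle\Sigma,F\rangle+\Hhom(\Pi)\ge0.
\]
\end{theorem}

\begin{proof}
Let $F+\Pi=\sg v+\cG\Theta$. Since $\cG\Theta$ vanishes for $x'\notin\overline\omega$, by Lemma \ref{lem:corr} we may multiply $\Theta$ by the characteristic function of $\overline\omega$. We extend all fields by zero.

We will use two properties of $\Phi$. It does not change when a test strain is added to $F$. Moreover, if $(\rho_n)$ are mollifiers in $x'$ or in $x$, then
\begin{equation}\label{eq:mollify}
\limsup_{n\to\infty}\Phi(\rho_n*F,\rho_n*\Pi)\le\Phi(F,\Pi),
\end{equation}
where the convolutions are restricted to $\tO\times\Y$. Indeed, $\rho_n*F\to F$ in $L^2$, and $\Hhom(\rho_n*\Pi)\le\Hhom(\Pi)$ by \eqref{eq:jensen}, because $H_\gamma$ does not depend on $x$.

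\smallskip\noindent{\bf Step 1: \emph{Removing the macroscopic displacement.}}
Cover $\overline\omega$ by finitely many neighborhoods $V_j$ given by Lemma \ref{lem:shift} with $U=\omega$. Choose nonnegative $\varphi_j\in C_c^\infty(V_j)$ whose sum is $1$ near $\overline\omega$. The Kirchhoff--Love displacement $v^j$ with components $\varphi_j\bar v$ and $\varphi_jv_3$ satisfies $\sg v^j=\varphi_j\sg v+R_j$, where
\[
R_j:=\bar v\odot\nabla\varphi_j-x_3\big(2\nabla v_3\odot\nabla\varphi_j+v_3\nabla^2\varphi_j\big).
\]
By \ref{F2}, $R_j\in L^2$, and $\sum_jR_j=0$. Setting $F_j:=\varphi_jF+R_j$, we obtain
\[
F_j+\varphi_j\Pi=\sg v^j+\cG(\varphi_j\Theta),\qquad\Phi(F,\Pi)=\sum_j\Phi(F_j,\varphi_j\Pi).
\]
Convolve the first identity in $x'$ with the mollifiers $\rho_n$ associated with $V_j$. All the resulting fields vanish for $x'$ outside the compact set $(\overline\omega\cap\supp\varphi_j)+\supp\rho_n\subset\omega$. In particular, $\sg(\rho_n*v^j)$ is a test strain, which we subtract from $\rho_n*F_j$. In view of \eqref{eq:mollify}, it therefore suffices to prove $\Phi(F,\Pi)\ge0$ when
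\begin{equation}\label{eq:reduced}
F+\Pi=\cG\Theta,\quad\text{and $F,\Pi,\Theta$ vanish for $x'$ outside a compact subset of $\omega$.}
\end{equation}

\smallskip\noindent{\bf Step 2: \emph{Smoothing in the slow variable.}}
The operator $\cG$ contains no derivatives in $X$, and its coefficients do not depend on $X$. Thus \eqref{eq:reduced} is preserved if we extend by zero, convolve in $X$ with mollifiers $\rho_n$, $n$ large, and restrict back to $\tO\times\Y$. The measure $\rho_n*\mu$ has the density $(X,y)\mapsto\mu_{\rho_n(X-\cdot)}(y)$, and similarly for $\kappa$. If $\gamma=+\infty$, then $\cG(0,0,\rho_n*\zeta)$ is a test strain, which we subtract from $\rho_n*F$.

By \eqref{eq:mollify} and Lemma \ref{lem:corr}, we may therefore assume in addition that $\zeta=0$ if $\gamma=+\infty$, and that $\mu$ and $\kappa$ are smooth functions of $X$, up to the boundary, with values in $L^2(\Y)$. For $\gamma=0$ the same is true of $\nabla_y\kappa$.

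\smallskip\noindent{\bf Step 3: \emph{Smoothing in the fast variable.}}
For $\psi\in C^\infty(\Y)$, define
\[
F_\psi:=\psi F+\begin{cases}\mu\odot\nabla\psi-x_3\big(2\nabla_y\kappa\odot\nabla\psi+\kappa\nabla^2\psi\big)&\text{if }\gamma=0,\\[4pt]
\begin{pmatrix}\mu\odot\nabla\psi&\kappa\nabla\psi\\\kappa(\nabla\psi)^T&0\end{pmatrix}&\text{if }\gamma=+\infty.\end{cases}
\]
By Step 2, $F_\psi\in L^2(\Omega\times\Y;\M_\gamma)$. The map $\psi\mapsto F_\psi$ is linear, it sends the constant $1$ to $F$, and the product rule gives $F_\psi+\psi\Pi=\cG(\psi\Theta)$.

Let $\psi\ge0$, and let $(\rho_n)$ be any mollifiers in $y$. The corrector $\rho_n*(\psi\Theta)$ is smooth in all variables, so $\rho_n*F_\psi+\rho_n*(\psi\Pi)$ is a test strain. In particular, $\rho_n*(\psi\Pi)\in L^2(\Omega\times\Y;\D_\gamma)$. The two conditions defining $\Khom$, followed by \eqref{eq:jensen}, yield
\begin{equation}\label{eq:key}
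-\langle\Sigma,\rho_n*F_\psi\rangle=\langle\Sigma,\rho_n*(\psi\Pi)\rangle\le\Hhom\big(\rho_n*(\psi\Pi)\big)\le\sup_{a\in\supp\rho_n}\int\psi(y)\,H_\gamma(y+a,d\Pi).
\end{equation}
As $n\to\infty$, the left-hand side tends to $-\langle\Sigma,F_\psi\rangle$. The right-hand side never exceeds $C\int\psi\,d|\Pi|$. If $\psi$ is supported in a neighborhood $V$ from Lemma \ref{lem:geometry}(iii) and we use the corresponding mollifiers, it does not exceed $\Hhom(\psi\Pi)$.

Fix $\delta>0$. By Lemma \ref{lem:corr}, $|\Pi|(\tO\times\cS)=0$, so there is an open set $W\supset\cS$ with $|\Pi|(\tO\times W)<\delta$. Cover the compact set $\Y\setminus W$ by neighborhoods $V_1,\dots,V_l$ from Lemma \ref{lem:geometry}(iii). Let $\psi_0,\psi_1,\dots,\psi_l$ be a smooth partition of unity subordinate to $W,V_1,\dots,V_l$. Using the first bound for $\psi_0$ and the second one for the others, we get
\[
-\langle\Sigma,F\rangle=-\sum_{j=0}^l\langle\Sigma,F_{\psi_j}\rangle\le C\delta+\sum_{j=1}^l\Hhom(\psi_j\Pi)\le C\delta+\Hhom(\Pi).
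\]
Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\section{Two-scale quasistatic evolutions}\label{sec:evolutions}

\begin{definition}
A \emph{two-scale quasistatic evolution} is a map $t\mapsto(u(t),E(t),P(t))\in\Ahom(w(t))$ such that $P$ has bounded variation in $\Mb$ and, for every $t\in[0,T]$:
\begin{enumerate}[label=(qs\arabic*)$_\gamma$,leftmargin=4em]
\item\label{qs1} $\Qhom(E(t))\le\Qhom(F)+\Hhom(\Pi-P(t))$ for all $(v,F,\Pi)\in\Ahom(w(t))$;
\item\label{qs2} $\displaystyle\Qhom(E(t))+\cD_{\Hhom}(P;0,t)=\Qhom(E(0))+\int_0^t\langle\C_\gamma E(r),\sg\dot w(r)\rangle\,dr$.
\end{enumerate}
\end{definition}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\gamma\in\{0,+\infty\}$, and let the assumptions of Section \ref{sec:setting} hold. Let $(u^h,e^h,p^h)$ be $h$-quasistatic evolutions for the boundary datum $w$ such that
\[
u^h(0)\wstar u_0\ \text{ in }BD(\tO),\qquad\Lambda_he^h(0)\stwo E_0,\qquad\Lambda_hp^h(0)\wstwo P_0.
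\]
Then there exist a subsequence and a two-scale quasistatic evolution $(u,E,P)$ for the datum $w$, with initial value $(u_0,\pr_\gamma E_0,\pr_\gamma P_0)$, such that for every $t\in[0,T]$ we have $u^h(t)\wstar u(t)$ weakly* in $BD(\tO)$ and
\begin{align*}
\Lambda_he^h(t)&\wtwo E(t),&\Lambda_hp^h(t)&\wstwo P(t)&&\text{if }\gamma=+\infty,\\
\Lambda_he^h(t)&\wtwo\A_yE(t),&p^h(t)&\wstwo\begin{pmatrix}P(t)&0\\0&0\end{pmatrix}&&\text{if }\gamma=0.
\end{align*}
The elastic strains converge in $L^2(\Omega\times\Y)$, and the plastic strains in $\Mb(\tO\times\Y)$.
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} contains \cite[Theorem 6.2]{BDV2}. The two formulations differ only in the following conventions.
\begin{enumerate}[label=(\roman*)]
\item In \cite{BDV2}, $H$ is defined on the interfaces as a minimum of the potentials of the phases. By \eqref{eq:order}, this agrees with our $H$ outside $\cS$. The values on $\cS$ are irrelevant, because no admissible plastic strain charges the junctions. This follows from \ref{F3} at fixed $h$, and from Lemma \ref{lem:corr} in the limit.
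\item There, $\mu$ and $\kappa$ have zero average over $\Y$. Subtracting the averages does not change $\cG\Theta$. For $\gamma=+\infty$ we take $\kappa$ scalar and $\zeta$ defined on $\tO$, as the compatibility identity on $\tO\times\Y$ requires.
\item Outside $\overline\Omega$, both $\Lambda_he^h(t)$ and $E(t)$ equal $\sg w(t)$ by convention. For this reason we compare them, and apply $\A_y$, only on $\Omega$.
\item The admissibility of the limiting initial data and, for $\gamma=0$, the relation $E_0=\A_yE_0''$ are hypotheses in \cite{BDV2}. Here they are part of the conclusion.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We write $\hat e^h:=\Lambda_he^h$, $\hat p^h:=\Lambda_hp^h$, and $\ell(s,t):=\int_s^t\|\sg\dot w(r)\|_{L^2(\Omega)}\,dr$. For $0\le s<t\le T$ and any function $g$ of time, we put $[g]:=g(t)-g(s)$.

\smallskip\noindent{\bf Step 1: \emph{Compactness.}}
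From \ref{qs2h} and the definition of $\cD_{\cH_h}$ we get
\begin{equation}\label{eq:increment}
[\cQ_h(\hat e^h)]+\cH_h([\hat p^h])\le\int_s^t\langle\sigma^h(r),\sg\dot w(r)\rangle\,dr.
\end{equation}
The triple $([u^h-w],[e^h-\sg w],[p^h])$ belongs to $\cA_h(0)$, so \eqref{eq:euler} at time $s$ gives
\[
\langle\sigma^h(s),[\hat e^h]\rangle+\cH_h([\hat p^h])\ge\int_s^t\langle\sigma^h(s),\sg\dot w(r)\rangle\,dr.
\]
Since $[\cQ_h(\hat e^h)]=\langle\sigma^h(s),[\hat e^h]\rangle+\cQ_h([\hat e^h])$, subtracting the two inequalities yields
\begin{equation}\label{eq:quadratic}
\cQ_h([\hat e^h])\le\int_s^t\langle\sigma^h(r)-\sigma^h(s),\sg\dot w(r)\rangle\,dr.
\end{equation}
The number $M:=\sup_{s\le r\le t}\|\hat e^h(r)-\hat e^h(s)\|_{L^2(\Omega)}$ is finite. To see this, test \ref{qs1h} at time $r$ with $(w(r),\sg w(r),0)$ and recall that $p^h$ has bounded variation. Applying \eqref{eq:quadratic} on each interval $[s,r]\subset[s,t]$, we obtain $cM^2\le CM\ell(s,t)$, that is, $M\le C\ell(s,t)$. The initial values are bounded, so $\hat e^h(t)$ is bounded in $L^2(\Omega)$, uniformly in $h$ and $t$. Returning to \eqref{eq:increment}, we conclude that
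\begin{equation}\label{eq:modulus}
\|\hat e^h(t)-\hat e^h(s)\|_{L^2(\Omega)}+\|\hat p^h(t)-\hat p^h(s)\|_{\Mb}\le C\ell(s,t),
\end{equation}
with $C$ independent of $h$, $s$, and $t$.

A diagonal argument on a countable dense set of times, together with \eqref{eq:modulus}, provides a subsequence along which
\[
\hat e^h(t)\wtwo\hat E(t),\qquad\hat p^h(t)\wstwo\hat P(t)\qquad\text{for every }t\in[0,T].
\]
By lower semicontinuity of the norms, $\hat E$ and $\hat P$ satisfy \eqref{eq:modulus} as well. Hence $\hat E$ is continuous and $\hat P$ has bounded variation. Set $P(t):=\pr_\gamma\hat P(t)$ and $E(t):=\pr_\gamma\hat E(t)$, the latter extended by $\sg w(t)$ outside $\Omega$. We have
\[
\Lambda_h\sg\big(u^h(t)-w(t)\big)\wstwo\mathbf 1_\Omega\big(\hat E(t)-\sg w(t)\big)+\hat P(t).
\]
By Theorem \ref{thm:strains}, $u^h(t)$ converges weakly* in $BD(\tO)$ to some $u(t)$, and $(u(t),E(t),P(t))\in\Ahom(w(t))$. Moreover, $p^h(t)=\Lambda_h^{-1}\hat p^h(t)\wstwo\hat P(t)''$. The initial value is the asserted one, by uniqueness of limits.

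\smallskip\noindent{\bf Step 2: \emph{Global stability.}}
By \eqref{eq:lscQ}, $\sigma^h(t)\wtwo\Sigma(t):=\C\hat E(t)$, and Proposition \ref{prop:stress} shows that $\Sigma(t)\in\Khom$. If $\gamma=0$, then $\Sigma(t)$ takes values in $\Mtwo$, so that $\hat E(t)=\A_yE(t)$ by \eqref{eq:Ay}. This completes the proof of the convergences in the statement. In both regimes,
\begin{equation}\label{eq:constitutive}
\Sigma(t)=\C_\gamma E(t),\qquad\Qhom(E(t))=\tfrac12\langle\C\hat E(t),\hat E(t)\rangle.
\end{equation}
Let $(v,F,\Pi)\in\Ahom(w(t))$. Its difference with $(u(t),E(t),P(t))$ lies in $\Ahom(0)$. By convexity and Theorem \ref{thm:work},
\[
\Qhom(F)-\Qhom(E(t))\ge\langle\Sigma(t),F-E(t)\rangle\ge-\Hhom(\Pi-P(t)),
\]
which is \ref{qs1}.

\smallskip\noindent{\bf Step 3: \emph{Energy balance.}}
By the strong convergence of the initial elastic strains and \eqref{eq:constitutive}, $\cQ_h(\hat e^h(0))\to\Qhom(E(0))$. By \eqref{eq:lscQ} and dominated convergence, the work term in \ref{qs2h} converges to the one in \ref{qs2}. Fix a partition $0=t_0<\dots<t_N=t$. From \eqref{eq:lscH}, \eqref{eq:lscQ}, \eqref{eq:constitutive}, and \ref{qs2h} we deduce
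\begin{align*}
\Qhom(E(t))+\sum_{k=1}^N\Hhom\big(P(t_k)-P(t_{k-1})\big)&\le\liminf_{h\to0}\Big(\cQ_h(\hat e^h(t))+\cD_{\cH_h}(\hat p^h;0,t)\Big)\\
&=\Qhom(E(0))+\int_0^t\langle\Sigma(r),\sg\dot w(r)\rangle\,dr.
\end{align*}
Taking the supremum over all partitions gives the inequality ``$\le$'' in \ref{qs2}.

For the opposite inequality, apply Theorem \ref{thm:work} to $\Sigma(s)$ and $([u-w],[E-\sg w],[P])\in\Ahom(0)$. By convexity,
\[
[\Qhom(E)]+\Hhom([P])\ge\langle\Sigma(s),[E]\rangle+\Hhom([P])\ge\int_s^t\langle\Sigma(s),\sg\dot w(r)\rangle\,dr.
\]
Summing this estimate over the intervals of a partition of $[0,t]$, we find
\[
\Qhom(E(t))-\Qhom(E(0))+\cD_{\Hhom}(P;0,t)\ge\sum_{k=1}^N\int_{t_{k-1}}^{t_k}\langle\Sigma(t_{k-1}),\sg\dot w(r)\rangle\,dr.
\]
The map $\Sigma$ is uniformly continuous from $[0,T]$ into $L^2(\Omega\times\Y)$. Hence the right-hand side tends to $\int_0^t\langle\Sigma(r),\sg\dot w(r)\rangle\,dr$ as the mesh of the partition tends to zero. This proves \ref{qs2}.
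\end{proof}

\begin{thebibliography}{99}

\bibitem{Allaire} G.~Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. \textbf{23} (1992), 1482--1518.

\bibitem{ACD} L.~Ambrosio, A.~Coscia, G.~Dal Maso, \emph{Fine properties of functions with bounded deformation}, Arch. Ration. Mech. Anal. \textbf{139} (1997), 201--238.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BDV1} M.~Bu\v{z}an\v{c}i\'c, E.~Davoli, I.~Vel\v{c}i\'c, \emph{Effective quasistatic evolution models for perfectly plastic plates with periodic microstructure}, Calc. Var. Partial Differential Equations \textbf{63} (2024), Article 93.

\bibitem{BDV2} M.~Bu\v{z}an\v{c}i\'c, E.~Davoli, I.~Vel\v{c}i\'c, \emph{Effective quasistatic evolution models for perfectly plastic plates with periodic microstructure: the limiting regimes}, Adv. Calc. Var. \textbf{17} (2024), 1399--1444. We refer to the version arXiv:2302.14758.

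\bibitem{BVZ} M.~Bu\v{z}an\v{c}i\'c, I.~Vel\v{c}i\'c, J.~\v{Z}ubrini\'c, \emph{Homogenization of elasto-plastic plate equations with vanishing hardening}, arXiv:2506.08215 (2025).

\bibitem{CDG} D.~Cioranescu, A.~Damlamian, G.~Griso, \emph{The periodic unfolding method in homogenization}, SIAM J. Math. Anal. \textbf{40} (2008), 1585--1620.

\bibitem{DDM} G.~Dal Maso, A.~DeSimone, M.~G.~Mora, \emph{Quasistatic evolution problems for linearly elastic--perfectly plastic materials}, Arch. Ration. Mech. Anal. \textbf{180} (2006), 237--291.

\bibitem{DM} E.~Davoli, M.~G.~Mora, \emph{A quasistatic evolution model for perfectly plastic plates derived by $\Gamma$-convergence}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 615--660.

\bibitem{FG12} G.~A.~Francfort, A.~Giacomini, \emph{Small-strain heterogeneous elastoplasticity revisited}, Comm. Pure Appl. Math. \textbf{65} (2012), 1185--1241.

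\bibitem{FG14} G.~A.~Francfort, A.~Giacomini, \emph{On periodic homogenization in perfect elasto-plasticity}, J. Eur. Math. Soc. \textbf{16} (2014), 409--461.

\bibitem{FG26} G.~A.~Francfort, A.~Giacomini, \emph{Periodic homogenization in scalar Hencky plasticity}, arXiv:2609.31404 (2026).

\bibitem{HV} P.~Hornung, I.~Vel\v{c}i\'c, \emph{Derivation of a homogenized von-K\'arm\'an shell theory from 3D elasticity}, arXiv:1211.0045 (2012).

\bibitem{KT} R.~Kohn, R.~Temam, \emph{Dual spaces of stresses and strains, with applications to Hencky plasticity}, Appl. Math. Optim. \textbf{10} (1983), 1--35.

\bibitem{MRS} A.~Mielke, T.~Roub\'{\i}\v{c}ek, U.~Stefanelli, \emph{$\Gamma$-limits and relaxations for rate-independent evolutionary problems}, Calc. Var. Partial Differential Equations \textbf{31} (2008), 387--416.

\bibitem{Mora} M.~G.~Mora, \emph{Relaxation of the Hencky model in perfect plasticity}, J. Math. Pures Appl. \textbf{106} (2016), 725--743.

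\bibitem{Sol} F.~Solombrino, \emph{Quasistatic evolution problems for nonhomogeneous elastic plastic materials}, J. Convex Anal. \textbf{16} (2009), 89--119.

\bibitem{Temam} R.~Temam, \emph{Mathematical Problems in Plasticity}, Gauthier-Villars, Paris, 1985.

\end{thebibliography}

\end{document}
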